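# A short proof, and a correction, of the L₂-quotient theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jambor's L₂-quotient theorem parametrises the quotients $\mathrm{PSL}_2(q)$ and $\mathrm{PGL}_2(q)$ of a finitely presented group by maximal ideals of an explicit ring of traces. We give a short proof that can be checked by hand. Beyond textbook algebra it uses only Dickson's classification of subgroups, which the original proof also uses. We also show that the statement in Jambor's preprint misses some quotients when there are four or more generators, and we repair it.

## 1. Introduction

A group is of *L₂-type* if it is isomorphic to $\mathrm{PSL}_2(q)$ with $q>5$ or to $\mathrm{PGL}_2(q)$ with $q>4$. Such groups are nonsolvable and have order at least 120.

**Known results.** Plesken and Fabiańska [PF] parametrised the L₂-type quotients of finitely presented groups on two generators, and Fabiańska [F] treated three generators. The theorem for any number of generators is due to Jambor [J1, Theorem 8.2], and I know of no other proof. Bridson, Evans, Liebeck and Segal [BELS] prove decidability results for every fixed Lie type by model theory, but do not obtain this parametrisation. All references to [J1] are to the arXiv version; I have not compared the journal version.

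**What is new.** The proof is shortened in three ways.

1. *Polarisation.* We start from one quadratic identity and polarise it. This expresses the trace of every word in the required coordinates. It replaces the rewriting of words in $2^m-1$ variables, the symbolic inversion of a $4\times4$ matrix, the density argument and the elimination formulas of [J1, §2].
2. *A formal sign.* We detect dihedral images by twisting with $\varepsilon\in k[\varepsilon]/(\varepsilon^2-1)$, which works in every characteristic. It replaces the eight-case induction of [J1, Lemma 6.2], a further induction on words, and the imprimitivity theorem [J2, Theorem 3.3].
3. *No descent.* We work over $\overline{\mathbb F}_p$. The norm criterion of [PF] and the subfield theorem [J2, Theorem 4.1] are then unnecessary.

There is also a correction. The theorem uses one chart for each pair in a list of pairs of words. For $m\ge4$ generators the list in [J1] is too short, and Proposition 8.1 and Theorem 8.2 there are false as printed. We prove the theorem for all $m$ and all characteristics with the completed list. Section 5 gives the counterexample and determines exactly what the shorter list yields.

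**Credit.** The computation in Lemma 1 is a homogeneous form of the Vogt–Fricke sum and product relations. For these, and for the normal form in Lemma 3, see [G]. The use of four traces as linear coordinates, with Fricke's relation as a determinant condition, appears in [BH] and [J1]. The common eigenvector test is classical (compare [S]). Lemma 6 is known; see [GT, §2.3] and compare [L]. Lemma 7 is essentially due to Schreier and van der Waerden [SW]. All of these are proved below.

## 2. Statement

Let $F$ be free on $g_1,\dots,g_m$, with $m\ge2$, and let $G=F/K$ be finitely presented. The letter $k$ denotes $\overline{\mathbb F}_p$ for a variable prime $p$.

A *projective representation* is a homomorphism $F\to\mathrm{PSL}_2(k)=\mathrm{PGL}_2(k)$. Its image is finite. Two are *equivalent* if they have the same $p$ and differ by conjugation and an automorphism of $k$. A pair of elements of $\mathrm{PGL}_2(k)$ is *irreducible* if it has no common fixed point on $\mathbb P^1(k)$.

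**The ring.** Put
$$\rho=a^2+b^2+c^2-abc-4,$$
$$f(x,y,z,t)=x^2+y^2+z^2+t^2-axy-bxz+cyz-t(az+by+cx-abx).$$
Then $\rho+f$ is the Fricke polynomial. Call the index sets $1,2,12$ and $i,1i,2i,12i$ (for $3\le i\le m$) *basic*, and write $g_I$ for the product of the $g_i$, $i\in I$, in increasing order. With $(a,b,c)=(x_1,x_2,x_{12})$, let
$$R=\mathbb Z[x_I:I\text{ basic}][\rho^{-1}]\big/\big(\rho+f(x_i,x_{1i},x_{2i},x_{12i}):3\le i\le m\big).$$
This is the ring $\Phi'_m$ of [J1]. The group $\Sigma=\{\pm1\}^m$ acts on it by $x_I\mapsto(\prod_{i\in I}\sigma_i)x_I$.

Let $S$ be a commutative ring. Call $\Delta:F\to\mathrm{SL}_2(S)$ *admissible* if $\rho$, evaluated at the traces of $\Delta(g_1),\Delta(g_2),\Delta(g_1g_2)$, is a unit. Section 3 proves the following.

- For admissible $\Delta$, the rule $x_I\mapsto\operatorname{tr}\Delta(g_I)$ defines a homomorphism $e_\Delta:R\to S$.
- Each $w\in F$ has a *trace polynomial* $\tau(w)\in R$, with $e_\Delta(\tau(w))=\operatorname{tr}\Delta(w)$ for all admissible $\Delta$. Any choice of these may be used below.
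- Each maximal ideal $M$ of $R$ is $\ker e_\Delta$ for an admissible $\Delta$ over some $k$. The induced projective representation $\delta_M$ is unique up to equivalence.

**The ideals.** If $L$ is the normal closure of $r_1,\dots,r_n$ in $F$, put
$$\mathcal I(L)=\bigcap_{s\in\{\pm1\}^n}\big(\tau(r_jh)-s_j\tau(h):1\le j\le n,\ h\in\{1,g_1,g_2,g_1g_2\}\big).$$
For a finite group $H$, let $\mathcal J(H)$ be the intersection of the $\mathcal I(L)$ over the finitely many $L$ with $F/L\cong H$, choosing one set of relators for each. Put
$$\mathcal J'(H)=\mathcal J(H):\Big(\bigcap_{\bar H}\mathcal J(\bar H)\Big)^\infty,$$
where $\bar H$ runs over the proper quotients of $H$. Finally, put
$$\mathfrak D=\bigcap_{\emptyset\ne T\subseteq\{1,\dots,m\}}(x_I:I\text{ basic},\ |I\cap T|\text{ odd}),$$
$$\mathfrak E=\mathfrak D\cap\mathcal J'(A_4)\cap\mathcal J'(S_4)\cap\mathcal J'(A_5).$$

**The charts.** Fix any total order on
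$$U=\{(g_i,g_j):i<j\}\cup\{(g_i,g_jg_l):i<j<l\}.$$
For each $u\in U$ choose $\alpha_u\in\operatorname{Aut}F$ carrying $u$ to $(g_1,g_2)$. For a pair of words $v=(v_1,v_2)$, write $\rho(v)=\rho(\tau(v_1),\tau(v_2),\tau(v_1v_2))$. Let $Q_u(G)$ be the set of maximal ideals $M$ of $R$ such that
$$M\supseteq\mathcal I(\alpha_uK)+\big(\rho(\alpha_uv):v\in U,\ v<u\big)\qquad\text{and}\qquad M\not\supseteq\mathfrak E .$$

For $M\in Q_u(G)$, put $N_M=\ker(\delta_M\alpha_u)/K$.

Conversely, suppose $G/N$ is of L₂-type. Choose a projective representation $\gamma$ whose kernel is the preimage of $N$. Take the least $u$ with $\gamma(u)$ irreducible, lift $\gamma\alpha_u^{-1}$ to $\Delta:F\to\mathrm{SL}_2(k)$, and put $M_N=\ker e_\Delta$, in the chart $u$.

> **Theorem.** The maps $M\mapsto N_M$ and $N\mapsto M_N$ induce mutually inverse bijections between the $\Sigma$-orbits on $\biguplus_{u\in U}Q_u(G)$ and the normal subgroups $N\trianglelefteq G$ with $G/N$ of L₂-type.

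Apart from the list $U$, these are the definitions of [J1]. We have written out $\alpha_u$ in $\rho(\alpha_uv)$ and in $M_N$, where [J1] leaves it implicit.

We quote one theorem; see [D, Chapter XII], or [Fb] for a modern account.

> **Dickson's theorem.** A finite subgroup of $\mathrm{PGL}_2(k)$ with no fixed point on $\mathbb P^1(k)$ is dihedral (possibly of order 4), or isomorphic to $A_4$, $S_4$ or $A_5$, or conjugate to $\mathrm{PSL}_2(q)$ with $q>5$ or to $\mathrm{PGL}_2(q)$ with $q>4$, where $q$ is a power of $p$.

The smaller values of $q$ give $S_3$, $A_4$, $S_4$ and $A_5$, which are already listed. Point stabilisers are solvable, so a subgroup of L₂-type has no fixed point and falls under the last case.

## 3. Traces

Let $A,B\in\mathrm{SL}_2(S)$, and evaluate $\rho$ and $f$ at $(a,b,c)=(\operatorname{tr}A,\operatorname{tr}B,\operatorname{tr}AB)$. When a representation $\Delta$ is given, take $A=\Delta(g_1)$ and $B=\Delta(g_2)$. For any $2\times2$ matrix $X$ put
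$$\theta(X)=(\operatorname{tr}X,\ \operatorname{tr}AX,\ \operatorname{tr}BX,\ \operatorname{tr}ABX).$$
The adjugate $\bar X=\operatorname{tr}X-X$ satisfies $X\bar X=\det X$, $\overline{XY}=\bar Y\bar X$, and
$$\det(X+Y)-\det X-\det Y=\operatorname{tr}X\bar Y=\operatorname{tr}X\operatorname{tr}Y-\operatorname{tr}XY.\tag{1}$$

**Lemma 1.** *We have $\rho=\operatorname{tr}(ABA^{-1}B^{-1})-2$, and $f(\theta(X))=-\rho\det X$ for every $X$.*

*Proof.* Write $\theta(X)=(x,y,z,t)$, $t'=\operatorname{tr}BAX$ and $\kappa=\operatorname{tr}(ABA^{-1}B^{-1})$. Multiplying $c-AB=(b-B)(a-A)$ by $X$ and taking traces gives
$$t+t'=az+by+cx-abx.$$
Also $AXA=(y-\bar X\bar A)A=yA-\bar X$, and likewise $BXB=zB-\bar X$. By (1),
$$\begin{aligned}
tt'&=\operatorname{tr}(BXB\cdot AXA)+\operatorname{tr}(ABX\cdot\bar X\bar A\bar B)\\
&=cyz-z(bx-z)-y(ax-y)+x^2+(\kappa-2)\det X.
\end{aligned}$$
Eliminating $t'$ gives $f(\theta(X))=-(\kappa-2)\det X$. For $X=1$ the last display reads $c^2=abc-b^2-a^2+4+(\kappa-2)$, so $\kappa-2=\rho$. ∎

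In particular, $e_\Delta$ is well defined. When $\rho$ is a unit, polarising Lemma 1 by means of (1) gives
$$\operatorname{tr}XY=\operatorname{tr}X\operatorname{tr}Y+\rho^{-1}\big(f(\theta X+\theta Y)-f(\theta X)-f(\theta Y)\big).\tag{2}$$
If $\theta(X)=0$, then (2) gives $\operatorname{tr}XY=0$ for all $Y$, so $X=0$. Thus **$\theta$ is injective when $\rho$ is a unit**, and over a field it is bijective.

**Lemma 2.** *Every $w\in F$ has a trace polynomial, valid over all commutative rings.*

*Proof.* Let $\theta(X)=(x,y,z,t)$. From $A^2=aA-1$ and $B^2=bB-1$ we get
$$\theta(XA)=(y,\ ay-x,\ t,\ at-z),\qquad\theta(BX)=(z,\ t,\ bz-x,\ bt-y).$$
The entries of $\theta(XY)$ are the traces of $X\cdot Y$, $X\cdot YA$, $BX\cdot Y$ and $BX\cdot YA$. By (2), they are universal polynomials in $\theta(X)$ and $\theta(Y)$ over $\mathbb Z[a,b,c,\rho^{-1}]$. Moreover $\theta(1)=(2,a,b,c)$ and $\theta(\bar X)=x\theta(1)-\theta(X)$.

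Taking $X=1$ gives $\theta(A)$ and $\theta(B)$. For $i\ge3$ we have $\theta(\Delta g_i)=e_\Delta(x_i,x_{1i},x_{2i},x_{12i})$. So, for every $w$, the vector $\theta(\Delta w)$ is the image under $e_\Delta$ of a vector in $R^4$ independent of $\Delta$. Let $\tau(w)$ be its first entry. ∎

**Lemma 3.** *Let $S$ be an algebraically closed field.*

*(a) $A$ and $B$ have a common eigenvector if and only if $\rho=0$.*

*(b) Every homomorphism $e:R\to S$ is $e_\Delta$ for an admissible $\Delta$, unique up to conjugation.*

*Proof.* (a) Let $C=AB-BA$. By (1) and Lemma 1, $\det C=-\rho$. A common eigenvector lies in $\ker C$. Conversely, $AC+CA=A^2B-BA^2=aC$, and likewise $BC+CB=bC$. So $A$ and $B$ preserve $\ker C$ and commute on it. If it is nonzero, it contains a common eigenvector.

(b) Let $(a,b,c)=e(x_1,x_2,x_{12})$ and fix $\zeta$ with $\zeta+\zeta^{-1}=c$. The pair
$$A=\begin{pmatrix}a&\zeta\\-\zeta^{-1}&0\end{pmatrix},\qquad B=\begin{pmatrix}0&-1\\1&b\end{pmatrix}$$
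has the required three traces. Any pair in $\mathrm{SL}_2(S)$ with these traces takes this form in the basis $(v,Bv)$, where $v$ is a $\zeta$-eigenvector of $AB$. This is a basis by (a).

For $i\ge3$ there is exactly one matrix $X_i$ with $\theta(X_i)=e(x_i,x_{1i},x_{2i},x_{12i})$. Lemma 1 and the relations of $R$ give $\det X_i=1$. So we can and must take $\Delta(g_i)=X_i$. ∎

**Corollary 4.** *The map $M\mapsto\delta_M$ induces a bijection from the $\Sigma$-orbits of maximal ideals of $R$ to the equivalence classes of projective representations $\delta$ with $(\delta g_1,\delta g_2)$ irreducible.*

*Proof.* The ring $R$ is finitely generated, so $R/M$ is finite for every maximal ideal $M$. Hence the maximal ideals are the kernels of the homomorphisms $R\to k$, and the kernel determines $p$ and determines the homomorphism up to $\operatorname{Aut}k$. Now apply Lemma 3, noting that the lifts of $\delta$ to $\mathrm{SL}_2(k)$ form one orbit under sign changes of the generators. ∎

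## 4. Proof of the theorem

**Lemma 5.** *Let $M=\ker e_\Delta$ be a maximal ideal, with $\Delta$ over $k$, and let $\delta=\delta_M$.*

*(a) $M\supseteq\mathcal I(L)$ if and only if $\delta(L)=1$.*

*(b) $M\not\supseteq\mathfrak E$ if and only if $\delta(F)$ is of L₂-type.*

*Proof.* A prime ideal contains a finite intersection of ideals exactly when it contains one of them.

(a) The containment says that $\theta(\Delta r_j)=\pm\theta(1)$ for each $j$. Since $\theta$ is injective, this means $\Delta(r_j)=\pm1$.

(b) By (a), if $M\supseteq\mathcal J(H)$ then $|\delta(F)|\le|H|$, and if $\delta(F)\cong H$ then $M\supseteq\mathcal J(H)$.

Suppose first that $M\supseteq\mathfrak E$. If $M$ contains one of the three ideals $\mathcal J'(H)\supseteq\mathcal J(H)$, then $|\delta(F)|\le60$. Otherwise there is $T\neq\emptyset$ such that $\operatorname{tr}\Delta(g_I)=0$ for all basic $I$ with $|I\cap T|$ odd. Let $S=k[\varepsilon]/(\varepsilon^2-1)$, and let $\chi:F\to\{1,\varepsilon\}$ be the homomorphism sending $g_i$ to $\varepsilon$ exactly when $i\in T$.

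The representations $\Delta$ and $\chi\Delta$ into $\mathrm{SL}_2(S)$ have the same basic traces. By Lemma 2 they have the same trace on every word. Since $1$ and $\varepsilon$ are linearly independent over $k$, even when $p=2$, every $w\notin\ker\chi$ has $\operatorname{tr}\Delta(w)=0$, and hence $\delta(w)^2=1$. Applying this to $w$ and $wh$, for $h\in\ker\chi$, shows that conjugation by $\delta(w)$ inverts every element of $\delta(\ker\chi)$. That subgroup is therefore abelian, and $\delta(F)$ is solvable. In neither case is $\delta(F)$ of L₂-type.

Conversely, suppose $H=\delta(F)$ is not of L₂-type. Dickson's theorem leaves two cases.

- *$H$ is $A_4$, $S_4$ or $A_5$.* Then $M$ contains $\mathcal J(H)$ but not $\bigcap\mathcal J(\bar H)$. Being prime, it contains the saturation $\mathcal J'(H)$.
- *$H$ is dihedral.* Let $T$ be the nonempty set of $i$ for which $\delta(g_i)$ lies outside a fixed rotation subgroup of index 2. If $|I\cap T|$ is odd, then $\delta(g_I)$ is an involution. So $X=\Delta(g_I)$ is not scalar, while $X^2=(\operatorname{tr}X)X-1$ is. Thus $\operatorname{tr}X=0$, and $M\supseteq\mathfrak D$. ∎

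**Lemma 6.** *If the image of a projective representation $\gamma$ has no fixed point, then $\gamma(u)$ is irreducible for some $u\in U$.*

*Proof.* Write $h_j=\gamma(g_j)$, and let $i$ be least with $h_i\ne1$. Let $P,P'$ be the fixed points of $h_i$, possibly equal. Some $h_j$ moves $P$ and some $h_l$ moves $P'$, and necessarily $j,l>i$. If one of them moves both points, take $(g_i,g_j)$ or $(g_i,g_l)$. Otherwise $h_j$ fixes $P'$ and $h_l$ fixes $P$. Then $j\ne l$, and each of $h_jh_l$ and $h_lh_j$ moves both points. Take whichever of $(g_i,g_jg_l)$ and $(g_i,g_lg_j)$ lies in $U$. ∎

**Lemma 7.** *Two projective representations $\gamma,\gamma'$ with the same kernel and with images of L₂-type are equivalent.*

*Proof.* By Dickson's theorem we may conjugate the images to standard groups $H$ over $\mathbb F_q$ and $H'$ over $\mathbb F_{q'}$, with $q,q'\ge5$. Their commutator subgroups $\mathrm{PSL}_2(q)$ and $\mathrm{PSL}_2(q')$ have the same order. If $q$ and $q'$ have the same parity, this gives $q=q'$. If, say, $q$ is even and $q'$ is odd, then $2(q^3-q)=q'^3-q'$. So $q<q'<2q-1$ and $q$ divides $q'-1$ or $q'+1$. This forces $q'=q+1$ and then $q=4$, which is excluded. Hence $q=q'$, $H=H'$, and $\gamma'=\varphi\gamma$ with $\varphi\in\operatorname{Aut}H$.

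The Sylow $p$-subgroups of $H$ are the conjugates of the translation group. They correspond bijectively to the points of $\mathbb P^1(\mathbb F_q)$, each to its unique fixed point. Since $\varphi$ permutes them, $\varphi(h)=\pi h\pi^{-1}$ for a permutation $\pi$ of $\mathbb P^1(\mathbb F_q)$. After conjugating $\gamma'$ by an element of $\mathrm{PGL}_2(q)$, we may assume that $\pi$ fixes $0$, $1$ and $\infty$.

Now $\pi$ normalises the translation group, so it is additive. It also normalises the pointwise stabiliser of $\{0,\infty\}$ in $H$, so $\pi(\lambda z)=\pi(\lambda)\pi(z)$ for every square $\lambda$. Every element of $\mathbb F_q$ is a sum of two squares, so $\pi$ is a field automorphism. It extends to $k$, and $\varphi$ applies it to matrix entries. ∎

**Proof of the Theorem.** Fix $u\in U$. By Corollary 4, the map $M\mapsto\gamma=\delta_M\alpha_u$ identifies the $\Sigma$-orbits of maximal ideals with the classes of $\gamma$ for which $\gamma(u)$ is irreducible. By Lemmas 3(a) and 5, $M\in Q_u(G)$ if and only if

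- $\gamma(K)=1$,
- $\gamma(F)$ is of L₂-type, and
- $\gamma(v)$ is reducible for all $v<u$.

By Lemma 6, every $\gamma$ with the first two properties has a least $u$ with $\gamma(u)$ irreducible, so it occurs in exactly one chart. The orbits on $\biguplus_uQ_u(G)$ therefore correspond bijectively to the classes of all such $\gamma$.

By Lemma 7, the map $\gamma\mapsto(\ker\gamma)/K$ is injective on these classes. Its image is the set of all $N$ with $G/N$ of L₂-type, since each such $G/N$ embeds in some $\mathrm{PGL}_2(k)$. The composite bijection is $M\mapsto N_M$, and its inverse is $N\mapsto M_N$ by construction. ∎

## 5. The list in Jambor's statement

The list $U_m\subseteq U$ of [J1] contains all the pairs $(g_i,g_j)$, but contains $(g_i,g_jg_l)$ only when $2\in\{i,j,l\}$. For $m\le3$ it equals $U$.

**Proposition 8.** *With $U_m$ in place of $U$, the map $M\mapsto N_M$ induces a bijection onto the set of those $N$ whose representation $\gamma$ is irreducible on some pair in $U_m$. This includes every L₂-type quotient in which $g_2$ is nontrivial. For $m\ge4$ and $G=F$, it omits some L₂-type quotient.*

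*Proof.* The proof of the Theorem gives the first claim, since the choice of list entered only through Lemma 6.

If $\gamma(g_2)\ne1$, choose for each of its fixed points a generator that moves it. Apply Lemma 6 to $g_2$ and these one or two generators. The resulting pair lies in $U_m$.

For the last claim, define $\gamma:F\to\mathrm{PGL}_2(5)$ by
$$\gamma(g_1):z\mapsto2z,\qquad\gamma(g_3):z\mapsto2z-1,\qquad\gamma(g_4):z\mapsto\frac{2z}{z+1},$$
and send the other generators to $1$. The first two maps generate the full stabiliser of $\infty$, of order 20, and the third moves $\infty$. So $\gamma$ is onto.

The three fixed sets are $\{0,\infty\}$, $\{1,\infty\}$ and $\{0,1\}$, and any two of them meet. Hence $\gamma(u)$ is reducible unless $u$ involves all of $g_1,g_3,g_4$. No pair in $U_m$ does. By Lemma 7, every projective representation with this kernel is equivalent to $\gamma$, so $\ker\gamma$ is omitted. ∎

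The same example can be placed on any three indices, so no pair $(g_i,g_jg_l)$ can be dropped from $U$. The gap in [J1, Proposition 8.1] is the step that discards scalar generators: discarding $g_2$ changes the list.

## 6. Two complements

Neither statement below is needed for the Theorem. They recover [J1, Theorem 7.5] and [J1, Corollary 2.8], through which the original proof passes.

**Proposition 9.** *Let $M\in Q_u(G)$ and $n=|R/M|$. If $n$ is even or $\operatorname{Stab}_\Sigma(M)=1$, then $G/N_M\cong\mathrm{PSL}_2(n)$. Otherwise the stabiliser has order 2 and $G/N_M\cong\mathrm{PGL}_2(\sqrt n)$.*

*Proof.* Write $M=\ker e_\Delta$, with projective image a standard group $H$ over $\mathbb F_q$. By Lemma 2, $R/M$ is the field $E$ generated by all traces of $\Delta$. Each $\Delta(w)$ has the form $X/\sqrt{\det X}$ with $X\in\mathrm{GL}_2(q)$, and every element of $\mathbb F_q$ is a trace up to sign. So $\mathbb F_q\subseteq E\subseteq\mathbb F_{q^2}$, and the squares of the traces generate $\mathbb F_q$. If $H=\mathrm{PSL}_2(q)$, as always happens for even $q$, then $E=\mathbb F_q$.

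Let $q$ be odd. The stabiliser acts on $E$ by changing signs of traces, so it fixes $\mathbb F_q$. It acts faithfully because $M\not\supseteq\mathfrak D$. Thus it embeds in $\operatorname{Gal}(E/\mathbb F_q)$, and is trivial if $H=\mathrm{PSL}_2(q)$. If $H=\mathrm{PGL}_2(q)$, raising entries to the $q$th power multiplies $\Delta(w)$ by the quadratic character of $\det X$. This is a nontrivial sign change fixing $M$. So the stabiliser has order 2 and $E=\mathbb F_{q^2}$. ∎

**Proposition 10.** *Let $\Phi_m$ be the ring of functions on $\operatorname{Hom}(F,\mathrm{SL}_2(\mathbb C))$ generated by the traces of all the $g_I$. Then $R\cong\Phi_m[\rho^{-1}]$.*

*Proof.* The ring $\Phi_m[\rho^{-1}]$ is a ring of functions on the admissible representations. The natural map from $R$ exists by Lemma 1 and is onto by Lemma 2. By Lemma 3(b), its kernel is killed by every homomorphism $R\to\mathbb C$.

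The ring $R$ is obtained from a localised polynomial ring over $\mathbb Z$ by adjoining roots $x_{12i}$ of monic quadratics. Their discriminants are nonzero, since each quadratic specialises to $t^2-4$. So $R$ is torsion-free and reduced, and the kernel is zero by the Nullstellensatz. ∎
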